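\documentclass[prl,aps,twocolumn]{revtex4-1}
\usepackage{bm,amsmath,amssymb}
\newcommand{\NM}{\mathcal{N}}
\newcommand{\V}{\mathcal{V}}

\begin{document}
\title{Critical scaling of the information back-flow induced by Coulomb crystals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the long-time laws of information back-flow for single-ion Ramsey interferometry on an infinite harmonic Coulomb chain, including the maximization over all initial states. On both sides of the linear-to-zig-zag transition, and at any temperature, the non-Markovianity accumulated up to time $T$ grows as $\sqrt T$. In the ground state its amplitude vanishes with the distance $\Delta$ from criticality as $|\Delta|^{1/4+\gamma/2}$, where $\gamma=\eta^2/(2\pi\sqrt{\ln2})$ and $\eta$ is the Lamb-Dicke parameter. At the critical point the growth slows to $T^{1/2-\gamma}/\sqrt{\ln T}$ for $\gamma<1/2$, and the total back-flow is finite if $\gamma>1/2$ or the temperature is nonzero. The pair of states used in earlier studies is asymptotically optimal away from criticality, but in the critical region it underestimates the back-flow by an unbounded factor.
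\end{abstract}

\maketitle

{\itshape Introduction} -- A qubit embedded in a many-body system records the fluctuations of its surroundings, and can therefore serve as a probe of a phase transition. Trapped ions are well suited to this idea. A chain of ions buckles into a zig-zag when the transverse confinement is lowered \cite{birkl,fishman}, and De Chiara {\itshape et al.} showed that the Ramsey visibility of a single ion detects this instability \cite{dechiara}.

Borrelli, Haikka, De Chiara and Maniscalco \cite{borrelli} treated the Ramsey sequence as an open system process. They studied its non-Markovianity $\NM$, defined as the total regained distinguishability of the best pair of initial states \cite{blp}. They selected the eigenstates $|\pm\rangle$ of $\hat\sigma_x$ numerically and expressed their trace distance through the visibility. For finite chains they found numerically that $\NM$ has a minimum at criticality for short observation times and a maximum for long ones. A later study at finite temperature assumed the same pair \cite{thermal}. Two questions remain. Which states really maximize the back-flow? And what laws does $\NM$ obey in the thermodynamic limit, where there are no recurrences?

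Other environments offer some guidance. A qubit coupled to an Ising chain becomes Markovian at the critical field \cite{haikka}, and finite-size scaling of a different measure suggests a divergence away from it \cite{iemini}. Localized excitations can make $\NM$ infinite \cite{apollaro}. Band edges enhance the back-flow \cite{vasile} and, for pure dephasing, produce infinitely many revivals \cite{giraldi}. These results do not settle the present problem, in which the map is not purely dephasing and the gap of the environment closes.

In this Article we answer both questions analytically for long observation times, within the harmonic model of Refs.~\cite{borrelli,thermal}. We obtain the complete dynamical map, and from it matching upper and lower bounds on $\NM$. These give the exact leading behavior in the two phases, at the critical point, and in the crossover from the linear phase to criticality. The estimates of lattice integrals that we need are proved in two appendices.

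{\itshape Coulomb crystal} -- We consider ions of mass $m$ and charge $Q$ with axial spacing $a$, and let their number tend to infinity before any other limit is taken. Lengths are in units of $a$, frequencies in units of $\omega_0=\sqrt{Q^2/ma^3}$, and the inverse temperature $\beta\in(0,\infty]$ in units of $1/\hbar\omega_0$. The transverse trap frequency $\nu$ has the critical value $\nu_c=\sqrt{7\zeta(3)/2}$, and $\Delta=\nu/\nu_c-1$. The sign $\simeq$ means that the ratio of the two sides tends to one.

For $\Delta\geq0$ the chain is linear. With the wave number $q\in[0,\pi]$ measured from the zone boundary, the transverse spectrum is \cite{fishman}
\begin{equation}
\omega^2=\delta^2+\Omega(q),\quad
\Omega=2\sum_{n\geq1}\frac{(-1)^n(\cos nq-1)}{n^3},
\label{lin}
\end{equation}
where $\delta^2=\nu^2-\nu_c^2\simeq2\nu_c^2\Delta$. The derivative $\Omega'$ vanishes at both ends, and $\Omega''=2\ln[2\cos(q/2)]$ decreases. Hence $\Omega'$ is concave and positive on $(0,\pi)$. Near the soft mode $\Omega=c^2q^2+O(q^4)$, with $c=\sqrt{\ln2}$.

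For $\Delta<0$ ion $j$ sits at $(j,(-1)^jb/2)$. Let $b_n=b$ for odd $n$, $b_n=0$ for even $n$, and $r_n^2=n^2+b_n^2$. Force balance requires $\nu^2=4\sum_{n\,\rm odd}r_n^{-3}$ \cite{fishman}, all sums being over positive $n$. If the transverse displacement of ion $j$ is multiplied by $(-1)^j$, the Hessian of the potential becomes translation invariant. After a phase is absorbed in the axial amplitude, its Fourier transform is
\begin{align}
\mathsf K(q)&=\begin{pmatrix}X&Z\\Z&W\end{pmatrix},\qquad
Z=6\sum_n\frac{nb_n}{r_n^5}\sin nq,\nonumber\\
X&=2\sum_n\frac{2n^2-b_n^2}{r_n^5}(1-\cos nq),\label{zz}\\
W&=\nu^2-2\sum_n\frac{n^2-2b_n^2}{r_n^5}[1-(-1)^n\cos nq].\nonumber
\end{align}
Motion out of the plane decouples. We call $\omega_\pm^2$ the eigenvalues of $\mathsf K$, and $w_\pm$ the squared transverse components of its unit eigenvectors. The soft mode is now the bottom of the upper branch, $\omega_+^2=\delta^2+c_\Delta^2q^2+o(q^2)$, with
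\begin{equation}
\delta^2=12b^2\sum_{n\,\rm odd}r_n^{-5},\quad
c_\Delta^2=\frac{W''(0)}2+\frac{Z'(0)^2}{\delta^2}.
\label{cd}
\end{equation}
Expanding in $b$ gives, for $\Delta\to0^-$,
\begin{equation}
\delta^2\simeq4\nu_c^2|\Delta|,\quad
c_\Delta^2\to c_-^2=\ln2+\frac{147\,\zeta(3)^2}{62\,\zeta(5)}.
\label{cm}
\end{equation}
For the linear chain we set $c_\Delta=c$. Our statements on the zig-zag hold in an interval $-\Delta_0<\Delta<0$, with $\Delta_0$ independent of the laser and of the temperature.

{\itshape Dynamics of the probe} -- Two levels $|e\rangle,|g\rangle$ of one ion receive a short resonant $\pi/2$ pulse and, after a time $t$, a $-\pi/2$ pulse \cite{dechiara,borrelli}. Let $\hat\varphi=k_L\hat y$, where $k_L$ is the laser wave number and $\hat y$ the transverse displacement of the ion. In the interaction picture the sequence is
\begin{equation}
\hat U=\tfrac12[1+i\hat\Sigma(t)][1-i\hat\Sigma(0)],\quad
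\hat\Sigma(t)=|e\rangle\langle g|\hat E_t+\textrm{h.c.},
\end{equation}
with $\hat E_t=e^{i\hat\varphi(t)}$. The crystal starts in a thermal state, for which $G(t)=\langle\hat\varphi(t)\hat\varphi(0)\rangle=C(t)-iB(t)$ with
\begin{align}
C(t)&=\frac{\eta^2}{2\pi}\sum_\mu\int_0^\pi\!dq\,
\frac{w_\mu}{\omega_\mu}\coth\frac{\beta\omega_\mu}2\,\cos\omega_\mu t,\nonumber\\
B(t)&=\frac{\eta^2}{2\pi}\sum_\mu\int_0^\pi\!dq\,
\frac{w_\mu}{\omega_\mu}\sin\omega_\mu t.
\label{CB}
\end{align}
Here $\eta=k_L\sqrt{\hbar/m\omega_0}$ and $\mu$ labels the branches. The linear chain contributes a single branch with $w=1$. We write $\xi=e^{-C(0)/2}$, so that the fringe visibility is $\V=\xi^2e^{C(t)}$.

The qubit matrix elements of $\hat U$ are
\begin{align*}
\hat U_{ee}&=\tfrac12(1+\hat E_t\hat E_0^\dagger),&
\hat U_{eg}&=\tfrac i2(\hat E_t-\hat E_0),\\
\hat U_{gg}&=\tfrac12(1+\hat E_t^\dagger\hat E_0),&
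\hat U_{ge}&=\tfrac i2(\hat E_t^\dagger-\hat E_0^\dagger),
\end{align*}
and $\rho_{ij}(t)=\sum_{kl}\langle\hat U_{jl}^\dagger\hat U_{ik}\rangle\rho_{kl}(0)$. For a product ordered with $j$ increasing to the right, Gaussian averaging gives
\begin{equation*}
\Big\langle\prod_je^{in_j\hat\varphi(t_j)}\Big\rangle
=\xi^{\sum_jn_j^2}\exp\Big[-\sum_{j<l}n_jn_lG(t_j-t_l)\Big].
\end{equation*}
In terms of the functions
\begin{align}
f&=\V\cos B,& P&=\tfrac14(1+2f+\V^4),\nonumber\\
S&=\tfrac12\xi(1-\V^2),& R&=\tfrac12\xi^4(1-\V^{-1}\cos B),
\end{align}
the averages we need are then
\begin{gather*}
\langle\hat U_{gg}^\dagger\hat U_{ee}\rangle=P,\quad
\langle\hat U_{ge}^\dagger\hat U_{eg}\rangle=R,\quad
\langle\hat U_{eg}^\dagger\hat U_{ee}\rangle=-\tfrac i2S,\\
\langle\hat U_{ge}^\dagger\hat U_{ee}\rangle
=\langle\hat U_{gg}^\dagger\hat U_{eg}\rangle^*=\tfrac i2Se^{-2iB},\\
\langle\hat U_{ee}^\dagger\hat U_{ee}\rangle
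=1-\langle\hat U_{eg}^\dagger\hat U_{eg}\rangle=\tfrac12(1+f).
\end{gather*}
The Bloch vector $\bm r$ is therefore mapped to $\mathsf M\bm r+(S\sin2B,0,0)$, where
\begin{equation}
\mathsf M(t)=\begin{pmatrix}
P+R&0&0\\
0&P-R&-S\cos2B\\
0&-S&f
\end{pmatrix}.
\label{map}
\end{equation}
This is exact in both phases and at all temperatures. For $\beta=\infty$ its first entry reproduces the trace distance of Ref.~\cite{borrelli}. Note that $B$ is a commutator, and so does not carry the thermal factor included in Ref.~\cite{thermal}. We define the critical map by the limit $\Delta\to0^+$ at fixed $t$. There $\xi\to0$, while $\ln\V$ and $B$ have finite limits.

{\itshape Non-Markovianity and criticality} -- The trace distance of two evolved states is half the length of $\mathsf M$ applied to the difference of their initial Bloch vectors. It thus suffices to consider antipodal unit vectors $\pm\bm n$ \cite{wissmann}, for which $D_{\bm n}=|\mathsf M\bm n|$. The measure of Ref.~\cite{blp} for an observation time $T$ is
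\begin{equation}
\NM=\max_{\bm n}\NM_{\bm n},\qquad
\NM_{\bm n}=\int_0^T\!dt\,\max(\dot D_{\bm n},0).
\end{equation}
We write $\NM_x$ for the pair $|\pm\rangle$ and $\NM_z$ for $|e\rangle,|g\rangle$. Now $2\NM_{\bm n}=\int_0^T|\dot D_{\bm n}|dt+D_{\bm n}(T)-1$, and $|\dot D_{\bm n}|$ is at most the operator norm $\|\dot{\mathsf M}\|$. For every $\bm n$, therefore,
\begin{equation}
\int_0^T|\dot D_{\bm n}|\,dt-1\leq2\NM\leq\int_0^T\|\dot{\mathsf M}\|\,dt.
\label{bounds}
\end{equation}
In each regime below we find a pair for which the two bounds agree to leading order.

We use the following properties of the correlation function, proved in the appendices. At fixed $\Delta\neq0$ the functions $C,B,\dot C,\dot B$ are all $O(t^{-1/2})$, and
\begin{equation}
\dot C=-\frac{\eta^2\coth(\beta\delta/2)}{2\pi c_\Delta}
\sqrt{\frac{\pi\delta}{2t}}
\left[\sin\left(\delta t+\tfrac\pi4\right)+o(1)\right].
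\label{E1}
\end{equation}
When $\Delta\to0$ from either side,
\begin{equation}
C(0)=\begin{cases}
\gamma\ln(\delta_0/\delta)+o(1),&\beta=\infty,\\
[\pi\gamma+o(1)]/(\beta\delta),&\beta<\infty,
\end{cases}
\label{E2}
\end{equation}
where
\begin{equation*}
\gamma=\frac{\eta^2}{2\pi c},\qquad
\ln\frac{\delta_0}{2\pi c}=\int_0^\pi\!dq\left(\frac c{\sqrt\Omega}-\frac1q\right).
\end{equation*}
Finally, for the ground state of the linear chain and $t\to\infty$,
\begin{align}
G&=-\frac{\pi\gamma}2\left[Y_0(\delta t)+iJ_0(\delta t)\right]+o(1),\label{E3}\\
\dot G&=\frac{\eta^2}{2i}\sqrt{\frac{\nu}{\pi t\ln t}}
\left[e^{-i(\nu t-\pi/4)}+o(1)\right]\nonumber\\
&\quad+O\big[(1+\sqrt{\delta t})/t\big],\label{E4}
\end{align}
uniformly in $0<\delta\leq1$. Here $J_0$ and $Y_0$ are Bessel functions. The logarithm in Eq.~\eqref{E2} and the $Y_0$ term appear, for the linear chain in a long-wavelength approximation, in Ref.~\cite{dechiara}. The oscillation in Eq.~\eqref{E4} comes from the top of the band, and its logarithm is due to the Coulomb tail.

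{\itshape Long time-scale away from criticality} -- Fix $\Delta\neq0$, so that $\xi>0$. The matrix $\mathsf M$ is a smooth function of $C$ and $B$, and is even in $B$. Hence $\dot{\mathsf M}=\mathsf M_1\dot C+O(1/t)$, where $\mathsf M_1$ is its derivative with respect to $C$ at $C=B=0$:
\begin{equation}
\mathsf M_1=\begin{pmatrix}
\xi^2+\xi^8&0&0\\0&\xi^8&\xi^5\\0&\xi^5&\xi^2
\end{pmatrix}.
\end{equation}
The lower block has eigenvalues $0$ and $\xi^2+\xi^8$, so the norm of $\mathsf M_1$ equals its first entry. Consequently $\|\dot{\mathsf M}\|$ and $|\dot D_x|=|\dot P+\dot R|$ both equal $(\xi^2+\xi^8)|\dot C|+O(1/t)$. Since also $\dot\V=\xi^2\dot C+O(1/t)$, Eq.~\eqref{bounds} gives $\NM=\NM_x+O(\ln T)$ and
\begin{equation}
\NM=(1+\xi^6)\int_0^T\!dt\,\max(\dot\V,0)+O(\ln T).
\label{link}
\end{equation}
As $\xi^2=\V(\infty)$, the fully maximized measure can be read from the visibility alone. Inserting Eq.~\eqref{E1} and averaging $|\sin|$ to $2/\pi$, we obtain our first main result,
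\begin{equation}
\NM\simeq\mathcal A\sqrt T,\quad
\mathcal A=\frac{\eta^2(\xi^2+\xi^8)}{2\pi c_\Delta}
\sqrt{\frac{2\delta}\pi}\coth\frac{\beta\delta}2.
\label{off}
\end{equation}
The total back-flow is thus infinite in both phases. The pair of Refs.~\cite{borrelli,thermal} is asymptotically optimal there for every coupling and temperature.

By Eq.~\eqref{E2} the amplitude vanishes at the transition. In the ground state $\xi^2\simeq(\delta/\delta_0)^\gamma$, so that to leading order
\begin{equation}
\mathcal A\propto|\Delta|^{1/4+\gamma/2},\quad
\lim_{\Delta\to0^+}\frac{\mathcal A(-\Delta)}{\mathcal A(\Delta)}
=2^{1/4+\gamma/2}\frac c{c_-},
\label{exponent}
\end{equation}
where we used Eq.~\eqref{cm}. The exponent is tuned by the photon recoil, and the ratio between the two sides is about $0.495\times2^{\gamma/2}$. At finite temperature the zero is an essential singularity, $\ln\mathcal A\simeq-\pi\gamma/(\beta\delta)$.

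{\itshape Long time-scale at criticality} -- At $\Delta=0$ we have $\mathsf M=\mathrm{diag}(P,P,f)$ and $\dot P=\dot f/2+\V^3\dot\V$. Thus
\begin{equation}
|\dot D_z|=|\dot f|\leq\|\dot{\mathsf M}\|\leq|\dot f|+\V^3|\dot\V|.
\label{critb}
\end{equation}
Consider first the ground state. We subtract Eq.~\eqref{E2} from Eq.~\eqref{E3} and let $\delta\to0$ at fixed $t$, which the uniformity allows. The small-argument form of $Y_0$ gives
\begin{equation}
\V\simeq(t_0/t)^\gamma,\quad B\to\pi\gamma/2,\quad t_0=2e^{-\gamma_E}/\delta_0,
\end{equation}
with $\gamma_E$ Euler's constant. This is the power law of an Ohmic bath, known for gapless phonons in ion chains \cite{porras}. The back-flow comes from the ripples that the top of the band adds to it. With $\kappa=\eta^2\sqrt{\nu_c}/(2\pi^{3/2})$, Eq.~\eqref{E4} and $\dot f=\mathrm{Re}(\V e^{-iB}\dot G)$ yield
\begin{equation*}
|\dot f|=\frac{\pi\kappa t_0^\gamma}{t^{\gamma+1/2}\sqrt{\ln t}}
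\left[\left|\sin\left(\nu_ct-\tfrac\pi4+\tfrac{\pi\gamma}2\right)\right|+o(1)\right].
\end{equation*}
The last term of Eq.~\eqref{critb} is $O(\V^4|\dot G|)$ and can be absorbed in the $o(1)$. Integration gives our second main result,
\begin{equation}
\NM\simeq\begin{cases}
\dfrac{2\kappa t_0^\gamma}{1-2\gamma}\,\dfrac{T^{1/2-\gamma}}{\sqrt{\ln T}},&\gamma<1/2,\\[2ex]
2\kappa\sqrt{t_0\ln T},&\gamma=1/2,\\[1ex]
\textrm{a finite constant},&\gamma>1/2.
\end{cases}
\label{crit}
\end{equation}
The threshold lies at $\eta^2=\pi\sqrt{\ln2}$. For $\gamma\leq1/2$ the same calculation shows that $\NM_z\simeq\NM$ but $\NM_x\simeq\NM/2$. The pair $|\pm\rangle$ is then no longer optimal.

At finite temperature, $\coth z\geq1/z$ gives
\begin{equation*}
-\ln\V\geq\frac{\eta^2}{\pi\beta}\int_0^\pi\!dq\,\frac{1-\cos\omega t}{\omega^2}.
\end{equation*}
Since $d\omega/dq$ is bounded, the right side grows at least linearly in $t$. On the other hand $\dot B=O(1)$ and $\dot\V/\V=O(t)$ by Eq.~\eqref{CB}. Hence $\|\dot{\mathsf M}\|$ is integrable for every $\eta$.

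We conclude that, if $\beta<\infty$ or $\gamma>1/2$, the critical point is the only value of $\Delta>-\Delta_0$ at which the total back-flow is finite. This characterization involves no truncation time. For all couplings and temperatures, and any fixed $\Delta\neq0$, the ratio $\NM(\Delta)/\NM(0)$ diverges with $T$. The long-time maximum at $\Delta=0$, computed in Ref.~\cite{borrelli} for 300 ions, therefore does not carry over to the infinite chain.

{\itshape Critical region} -- The limits $T\to\infty$ and $\Delta\to0$ do not commute, so we now take them together. Consider the ground state of the linear chain with $\gamma<1$, and let $T\to\infty$ with $\delta T\to s\in(0,\infty)$.

Any fixed initial time interval contributes $O(1)$, because $|\dot G|\leq\eta^2/2$. At later times $t\leq T$, Eqs.~\eqref{E2} and \eqref{E3} show that $t^\gamma\V$ stays between two positive constants. Also $\xi^2\simeq(s/\delta_0T)^\gamma$, so that $\xi^4/\V=O(t^{-\gamma})$. Equation \eqref{E4} gives $\dot G=O[(t\ln t)^{-1/2}]$. Every entry of $\dot{\mathsf M}$ is then $O(t^{-\gamma}|\dot G|)$, except the one containing $h=S\cos2B$:
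\begin{equation}
\dot h=-\xi\dot B\sin2B+O(t^{-\gamma}|\dot G|).
\end{equation}
For $\gamma<1$ the integral of $t^{-\gamma}|\dot G|$ is $o(\Lambda)$, where $\Lambda=\xi\sqrt{T/\ln T}$. The upper bound in Eq.~\eqref{bounds} becomes
\begin{equation}
2\NM\leq\xi\int_0^T|\dot B\sin2B|\,dt+o(\Lambda).
\label{upper}
\end{equation}
For the lower bound we use $D_z^2=h^2+f^2$, which implies $|\dot D_z|\geq|\dot h||h|/D_z-|\dot f|$. At $t=uT$ with $0<u\leq1$ we have $2B\to\pi\gamma J_0(su)$ and $f/\xi\to0$. Hence $|h|/D_z\to1$, except at the finitely many $u$ where $\cos[\pi\gamma J_0(su)]=0$.

Times $t<\sqrt T$ contribute $o(\Lambda)$ to both bounds. For larger times $\xi|\dot B|dt$ is at most a constant times $\Lambda u^{-1/2}du$. By dominated convergence, the pair $|e\rangle,|g\rangle$ saturates Eq.~\eqref{upper}. Averaging the fast oscillation of $|\dot B|$, we find our third main result,
\begin{align}
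\NM&\simeq\kappa\,\delta_0^{-\gamma/2}\,
\frac{T^{(1-\gamma)/2}}{\sqrt{\ln T}}\,\Phi(\delta T),\nonumber\\
\Phi(s)&=s^{\gamma/2}\int_0^1\frac{du}{\sqrt u}\,
\big|\sin[\pi\gamma J_0(su)]\big|.
\label{scaling}
\end{align}
The pair $|\pm\rangle$ does not sense $h$, and so $\NM_x/\NM\to0$ in this limit.

The function $\Phi$ is positive and vanishes as $s\to0$. It also vanishes as $s\to\infty$, since $|J_0(z)|\leq\min(1,z^{-1/2})$ gives $\Phi=O(s^{(\gamma-1)/2}\ln s)$. Equation \eqref{scaling} holds along every sequence with $\delta T\to s$, and hence uniformly on compact intervals of $s>0$. For large $T$ the measure therefore has a peak at a value of $\Delta$ of order $T^{-2}$. This peak approaches the critical point as $T$ grows, and its height exceeds the critical value \eqref{crit} by a diverging factor.

{\itshape Conclusions} -- We have determined the long-time back-flow of information induced by an infinite harmonic Coulomb chain, with the maximization over initial states carried out. Criticality appears as a zero of the growth amplitude, Eq.~\eqref{exponent}, and as a slower growth or saturation, Eq.~\eqref{crit}. On the linear side it is flanked by the peak of Eq.~\eqref{scaling}. The couplings involved are realistic. For the magnesium chains of Ref.~\cite{birkl}, Ref.~\cite{dechiara} quotes $\eta/\sqrt{2\nu_c}\approx0.62$, or $\gamma\approx0.30$, while the threshold corresponds to $\eta/\sqrt{2\nu_c}\approx0.80$.

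These laws are asymptotic and do not identify the optimal pair at short times. Equation \eqref{off} is approached slowly, because the top of the band is suppressed only by $\sqrt{\ln t}$, whereas Eq.~\eqref{link} retains both edges. In a finite chain $T$ must stay below the recurrence time. Finally, very close to the instability anharmonic terms shift the transition and place it in the Ising class \cite{shimshoni,silvi}. The back-flow in that region remains an open problem.

{\itshape Appendix A: band edges} -- We need a version of stationary phase that allows for a logarithm. Let $\psi$ be continuously differentiable on $[0,p_1]$ and twice so on $(0,p_1]$, with $\psi(0)=\psi'(0)=0$ and $\psi'>0$ elsewhere. Suppose that $\psi''\simeq k\ln^j(1/p)$ as $p\to0$, with $k>0$ and $j=0$ or $1$. Then, for continuously differentiable $g$,
\begin{equation}
\int_0^{p_1}\!dp\,g\,e^{i\psi t}
=p_t\left[\sqrt{\pi/2}\,e^{i\pi/4}g(0)+o(1)\right],
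\label{edge}
\end{equation}
where $p_t^{-2}=kt(\frac12\ln t)^j$. To see this, put $p=p_tz$. For $z\leq z_0$ the phase tends to $z^2/2$, which gives a truncated Fresnel integral. On the remaining range we integrate by parts. Since $\psi'$ increases near zero, this part is at most a constant times $1/[t\psi'(p_tz_0)]\simeq p_t/z_0$. Letting $z_0\to\infty$ proves Eq.~\eqref{edge}.

For the linear chain we split Eq.~\eqref{CB} at $q=\pi/2$. The edge $q=0$ has $\psi=\omega-\delta$, $j=0$ and $k=c^2/\delta$. The edge $q=\pi$ has $\psi=\nu-\omega$, $j=1$ and $k=1/\nu$. This proves Eq.~\eqref{E1} and the bounds $O(t^{-1/2})$.

At the second edge the hypotheses hold uniformly for $0\leq\delta\leq1$, which gives the first term of Eq.~\eqref{E4}. For $q\leq\pi/2$ we use the variable $p=\sqrt\Omega$, so that $\omega=\sqrt{\delta^2+p^2}$ and $\varrho=dq/dp=1/c+O(p^2)$ is smooth. We bound the range $p<p_0=(1+\sqrt{\delta t})/t$ by its length and integrate by parts beyond it. As $\omega/p$ decreases, the second part is $O[\omega(p_0)/p_0t]=O(p_0)$. This completes Eq.~\eqref{E4}.

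In the same variable, $G=\gamma\int_0^{\nu_c}dp\,c\varrho\,e^{-i\omega t}/\omega$ for $\beta=\infty$. Replacing $c\varrho$ by $1$ and the upper limit by $\infty$ gives the standard integral
\begin{equation*}
\gamma\int_0^\infty\!dz\,e^{-i\delta t\cosh z}
=-\frac{\pi\gamma}2[Y_0(\delta t)+iJ_0(\delta t)].
\end{equation*}
The error from $p<\epsilon$ is $O(\epsilon^2)$. For $p>\epsilon$, both $\omega$ and $d\omega/dp$ are bounded below independently of $\delta$. After approximating the integrable function $\varrho$ in the mean by a smooth one, integration by parts shows that this part of the error tends to zero uniformly. This proves Eq.~\eqref{E3}.

For Eq.~\eqref{E2} at $\beta=\infty$, subtract $c(\delta^2+c^2q^2)^{-1/2}$ from the integrand $c/\omega$ of $C(0)/\gamma$. The subtracted term integrates to $\ln(2\pi c/\delta)+o(1)$, and the difference converges boundedly to $c/\sqrt\Omega-1/q$. For $\beta<\infty$ we use $\omega^{-1}\coth(\beta\omega/2)=2/(\beta\omega^2)+O(1)$ and $\int_0^\pi dq/\omega^2\simeq\pi/(2c\delta)$.

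{\itshape Appendix B: zig-zag spectrum} -- We first show that for small $b$ neither branch has a stationary point inside $(0,\pi)$. At $b=0$ the function $X$ reduces to
\begin{equation*}
X_0=2[\Omega(\pi)-\Omega(\pi-q)]=q^2(3-2\ln q)+O(q^4).
\end{equation*}
The differences $X-X_0$ and $W-\delta^2-\Omega$ vanish at $q=0$ and are cosine series with coefficients $O(b^2/n^5)$. Their second derivatives are thus continuous and $O(b^2)$, and their first derivatives are $O(b^2)\min(q,\pi-q)$. Since $X_0'$ and $\Omega'$ are concave and positive,
\begin{equation}
X'=X_0'[1+O(b^2)],\qquad W'=\Omega'[1+O(b^2)].
\label{XW}
\end{equation}
The function $Z$ vanishes at both ends and is symmetric about $\pi/2$. It and its first two derivatives are $O(b)$. It is also concave, by summation by parts, because $n^3/r_n^5$ decreases along odd $n$ and the partial sums of $\sin nq$ over odd $n$ are nonnegative. In particular $Z>0$ inside the interval, and $qZ'\leq Z$.

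With $L=\ln(2\pi/q)$, these estimates give
\begin{equation}
\theta^2\equiv\frac{Z^2}{XW}=O\left[\frac{b^2}{L(b^2+q^2)}\right],
\label{theta}
\end{equation}
which tends to zero with $b$, uniformly in $q$. For $\mathsf K_d=\mathrm{diag}(X,W)$ we have the matrix inequalities
\begin{equation}
(1-\theta)\mathsf K_d\leq\mathsf K\leq(1+\theta)\mathsf K_d.
\label{sand}
\end{equation}

The eigenvalues $\lambda_\pm=\omega_\pm^2$ solve $(\lambda-X)(\lambda-W)=Z^2$. Differentiation gives
\begin{equation}
(\lambda_+-\lambda_-)\lambda_\pm'
=X'|\lambda_\pm-W|+W'|\lambda_\pm-X|\pm2ZZ'.
\label{slope}
\end{equation}
The right side is clearly positive for $\lambda_+$ if $q\leq\pi/2$, and for $\lambda_-$ if $q\geq\pi/2$. Three cases remain.

(i) For $\lambda_+$ and $q\geq\pi/2$, we have $\lambda_+-W\geq X-W\geq7\zeta(3)/8-O(b^2)$, because $X_0(\pi/2)=35\zeta(3)/8$. The first term is therefore at least a constant times $\pi-q$, while the last is $O(b^2)(\pi-q)$.

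(ii) For $\lambda_-$ and $b\leq q\leq\pi/2$, the first two terms add up to at least $2Z\sqrt{X'W'}$. Here $X'W'$ is at least a constant times $q^2L\geq b^2\ln(1/b)$, and so exceeds $Z'^2=O(b^2)$.

(iii) For $\lambda_-$ and $q\leq b$, we have $qX'/2\geq X-2q^2$ and $qZZ'\leq Z^2$. The right side of Eq.~\eqref{slope}, multiplied by $q/2$, is then at least
\begin{equation*}
(X-2q^2)(W-\lambda_-)-Z^2=(\lambda_--2q^2)(W-\lambda_-).
\end{equation*}
This is positive by Eq.~\eqref{sand}, since $X$ and $W$ both exceed $11q^2$ in this range.

Hence $\lambda_\pm'>0$, and it remains to examine the four edges at fixed $b$. The branches never touch, so $\lambda_\pm$ and $w_\pm$ are smooth functions of $X,W,Z$. They are thus continuously differentiable in $q$, with second derivatives that diverge at most logarithmically. Near each edge we write either $\lambda=W+Z^2/(\lambda-X)$ or $\lambda=X+Z^2/(\lambda-W)$, whichever has a nonzero denominator. As $Z$ vanishes linearly, the second derivative of the last term tends to $2Z'^2$ divided by that denominator.

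The upper branch at $q=0$ thus has $j=0$, $k=c_\Delta^2/\delta$ and $w_+=1$. This gives Eq.~\eqref{cd} and the leading term of Eq.~\eqref{E1}. At $q=\pi$ the upper branch has $\lambda_+''=-4\ln2+O(b^2)$ and $w_+=0$, while the lower branch has $j=1$. By Eq.~\eqref{edge}, both contribute $o(t^{-1/2})$.

The lower branch at $q=0$ is acoustic, with $\lambda_-''\simeq4L$. Hence $\omega_-\simeq q\sqrt{2L}$, $\omega_-'\simeq\sqrt{2L}$ and $\omega_-''=O(\sqrt L/q)$. Its weight $w_-=Z^2/[Z^2+(W-\lambda_-)^2]$ is $O(q^2)$, with derivative $O(q)$. The amplitudes in $C,B,\dot C,\dot B$ are therefore bounded, with derivatives $O(1/q)$. Cutting at $q=1/t$ and integrating by parts gives $O(t^{-1}\ln t)$. This proves Eq.~\eqref{E1} and the bounds $O(t^{-1/2})$ for the zig-zag.

Finally, $C(0)=(\eta^2/2\pi)\int_0^\pi dq\,[F(\mathsf K)]_{22}$, where
\begin{equation*}
F(\lambda)=\frac{\coth(\beta\sqrt\lambda/2)}{\sqrt\lambda}
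=\frac2\beta\sum_{l\in\mathbb Z}\frac1{\lambda+(2\pi l/\beta)^2}.
\end{equation*}
This function and its limit $\lambda^{-1/2}$ reverse matrix inequalities, and $\lambda F(\lambda)$ increases. Equation \eqref{sand} then gives $[F(\mathsf K)]_{22}=F(W)[1+O(\theta)]$, while $W=(\delta^2+\Omega)[1+O(b^2)]$ by Eq.~\eqref{XW}. So $C(0)$ agrees with its value for a linear chain with the same $\delta$, up to a relative error $o(1)$. For $\beta=\infty$ the absolute error is also $o(1)$. Indeed $b^2\ln b\to0$, and by Eq.~\eqref{theta}
\begin{equation*}
\int_0^\pi\frac{\theta\,dq}{\sqrt W}
=O\left[\int_0^\pi\frac{b\,dq}{\sqrt L\,(b^2+q^2)}\right]\to0.
\end{equation*}
This proves Eq.~\eqref{E2} for $\Delta\to0^-$.

\end{document}
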